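\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\calH}{\mathcal H}
\newcommand{\calF}{\mathcal F}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\calA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Completeness of Bethe Ansatz for XYZ Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral problem of the XYZ Gaudin model is solved for all spins, all
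moduli and all distinct sites. The eigenvectors are in linear bijection with
the theta function solutions of a second order differential equation without
logarithmic singularities. The total spin need not be an integer. It follows
that the Bethe equations, together with a sum rule, are complete, and all
degeneracies of the spectrum are determined.
\end{abstract}

\section{Introduction}

The XYZ Gaudin model \cite{gau} is a family of commuting Hamiltonians for $N$
spins $\ell_1,\dots,\ell_N$ placed at points of an elliptic curve. Sklyanin
and Takebe \cite{st96} attached a vector to each solution of a system of
Bethe equations and showed that the Hamiltonians act on it by scalars. They
pointed out three limitations. The construction passes through the eight
vertex model, the total spin $M=\sum\ell_n$ has to be an integer, and it is
not known whether the whole spectrum is reached. They also suggested reading
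their functional equation for the eigenvalues as a separated equation. The
quantum separation of variables found later in \cite{st99} is formal, and the
spectral problem is treated there only for $N=1$. See \cite{blp} for an
off-shell Bethe Ansatz and \cite{ed} for a numerical study.

For the rational model the spectrum is completely described by differential
equations without monodromy \cite{sv,mtv,ffr,ryb}. Eigenfunctions of the
dynamical elliptic model, which acts on functions of an additional variable,
are studied in \cite{fv,efr,tv}. For the XYZ chain there is a separation of
variables with quasi-periodic boundary conditions \cite{nt}, and a complete
description of the spectrum of the periodic chain of even length is
conjectured in \cite{jlmt}. As far as we know, completeness has not been
proved for the XYZ Gaudin model.

In this paper we remove all three limitations. We exhibit a product vector
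$\Phi(u)$ such that $\Psi\mapsto\langle\Psi,\Phi(u)\rangle$ maps each
eigenspace isomorphically onto the space of theta function solutions of the
functional equation of \cite{st96}. The eigenvector is recovered from the
solution by a finite recursion. This holds without any genericity assumption,
and it describes the Jordan blocks as well (Theorem~\ref{main}). If $M$ is not
an integer, the space of states is free of rank two over the algebra of
Hamiltonians. If $M$ is an integer, the eigenspaces are lines, except when the
sites are the ramification points of an elliptic function. For generic
parameters the Bethe equations with the sum rule have exactly
$\prod(2\ell_n+1)$ solutions, and these give a basis of eigenvectors
(Section~\ref{sec:bethe}).

\section{XYZ Gaudin model}

We begin with the definition of the model. Notation for elliptic functions is
collected in Appendix~\ref{app}. Fix $\tau$ in the upper half plane, points
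$z_1,\dots,z_N$ distinct modulo $\Lambda=\Z+\tau\Z$, and spins
$\ell_n\in\frac12\Z_{>0}$. Put
\[
 M=\sum_{n=1}^N\ell_n,\qquad \calH=\bigotimes_{n=1}^N\Sym^{2\ell_n}\C^2 .
\]
The basis $S^a=\sigma^a/2$ of $\g=sl(2)$ is orthonormal for $(X,Y)=2\tr XY$.
We write $X_n$ for the action of $X\in\g$ on the $n$-th factor of $\calH$.
Define a linear map $W(u)$ on $\g$ by $W(u)S^a=w_a(u)S^a$, and set
\begin{equation}
 T(u;X)=\sum_{n=1}^N\bigl(W(u-z_n)X\bigr)_n,\qquad
 \hat\tau(u)=\sum_{a=1}^3T(u;S^a)^2 .
\end{equation}
The Hamiltonians $H_0,\dots,H_N$ are the coefficients in
\begin{gather}
 \hat\tau(u)=\sum_n\ell_n(\ell_n+1)\wp(u-z_n)+\sum_nH_n\zeta(u-z_n)+H_0,\\
 H_n=2\sum_{m\ne n}\sum_{a=1}^3w_a(z_n-z_m)S^a_nS^a_m\quad(n\ge1),\qquad
 \sum_{n=1}^NH_n=0 .
\end{gather}
They commute with each other \cite{st96,st99}. This is the only result on the
model that our proofs quote. From (\ref{WW}) we have
\begin{equation}\label{TT}
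 [T(u;X),T(u;Y)]=-T'(u;[X,Y]),
\end{equation}
where the prime is the derivative in $u$.

The determinant on $\C^2$ induces a non-degenerate bilinear form
$\langle\ ,\ \rangle$ on $\calH$, for which every $X_n$ is skew. The
Hamiltonians are therefore symmetric, and $\Psi\mapsto\langle\Psi,\cdot\rangle$
identifies their eigenvectors with their eigencovectors.

We regard $\calH$ as a module over
$R=\C[\mu_0,\dots,\mu_N]/(\mu_1+\dots+\mu_N)$, with $\mu_n$ acting as $H_n$.
Put $\partial=d/du$, $\theta=\theta_{11}$ and
\begin{gather}
 t(u)=\sum_n\ell_n(\ell_n+1)\wp(u-z_n)+\sum_n\mu_n\zeta(u-z_n)+\mu_0,
 \label{t}\\
 L=(\partial-Z(u))^2-t(u),\qquad
 Z(u)=\sum_n\ell_n\frac{\theta'(u-z_n)}{\theta(u-z_n)} .
\end{gather}
The operator $L$ acts on functions with values in any $R$-module. The
functional equation of \cite{st96} is $Lq=0$. The substitution
$y=q\prod_n\theta(u-z_n)^{-\ell_n}$ turns it into the generalized Lam\'e
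equation $y''=ty$.

Fix $n$, write $\ell=\ell_n$, and expand
$t(z_n+x)=\ell(\ell+1)x^{-2}+\sum_{i\ge-1}t_ix^i$. Define polynomials in
$\mu$ by $y_0=1$ and
\begin{equation}\label{frob}
 j(j-2\ell-1)y_j=\sum_{i=1}^jt_{i-2}y_{j-i}\quad(1\le j\le2\ell),\qquad
 P_n=\sum_{i=1}^{2\ell+1}t_{i-2}y_{2\ell+1-i}.
\end{equation}
For numerical $\mu$, the condition $P_n(\mu)=0$ says that $y''=ty$ has a
solution $x^{-\ell}(1+O(x))$ without logarithm. We call $\mu$, or $t$,
\emph{log-free} if all $P_n(\mu)$ vanish. In that case all solutions of $Lq=0$
are entire, with exponents $0$ and $2\ell_n+1$ at $z_n$. Put
\[
 \bar R=R/(P_1,\dots,P_N).
\]

Give $\mu_0$ degree $2$ and $\mu_1,\dots,\mu_N$ degree $1$. With $\mu_0=p^2$,
the top degree part of $P_n$ is a non-zero multiple of
\begin{equation}\label{top}
 P_n^{\rm top}=\prod_{i=0}^{2\ell_n}\bigl(\mu_n+2(\ell_n-i)p\bigr).
\end{equation}
This formula is due to C.-L.~Wang, see \cite[\S2.1]{cww}. To check it, note
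that the top part is given by (\ref{frob}) for the potential
$\ell(\ell+1)x^{-2}+\mu_nx^{-1}+p^2$, and has degree exactly $2\ell+1$ in
$\mu_n$. For this potential, $y=x^{-\ell}e^{px}\sum c_jx^j$ is a solution if
$(j+1)(j-2\ell)c_{j+1}=(\mu_n+2(\ell-j)p)c_j$ for all $j$. There is thus a
solution with $c_0=1$ whenever a factor of (\ref{top}) vanishes.

\section{Functional equation}

Let $\varphi(u)\in\C^2$ be Baxter's vector (\ref{phi}). In
Appendix~\ref{app} we construct a constant basis $\se,\sh,\sff$ of $\g$ with
$[\sh,\se]=\se$, $[\sh,\sff]=-\sff$, $[\se,\sff]=2\sh$, such that
$E(u)=W(u)\se$ and $D(u)=-W(u)\sh$ satisfy
\begin{gather}
 E(u)\varphi(u)=0,\qquad
 \varphi'(u)=\Bigl(\frac{\theta'(u)}{2\theta(u)}+D(u)\Bigr)\varphi(u),
 \label{ED}\\
 (E(u),D(u))=\kappa,\qquad
 \det(\varphi(u),\varphi'(u))=\frac\kappa2\,\theta(u),\label{kappa}\\
 \bigl(W(y-x)E(x)\bigr)\varphi(y)=\frac\kappa2\,\varphi(y),\label{key}
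\end{gather}
with a constant $\kappa\ne0$. Our basic vector is
\begin{equation}
 \Phi(u)=\bigotimes_{n=1}^N\varphi(u-z_n)^{2\ell_n}\in\calH .
\end{equation}
It is modelled on the product vectors from which Baxter built his
$Q$-operator \cite{bax}. Related separating functions for classical
anisotropic models are considered in \cite{skr}.

Put $A=T(u;\sh)$, $B=T(u;\se)$, $C=T(u;\sff)$ and $\nabla=\partial-Z+A$. By
(\ref{TT}),
\[
 \hat\tau=A^2+\tfrac12(BC+CB)=A^2-A'+CB .
\]
Hence, on $\calH$-valued functions,
\begin{equation}\label{Lnabla}
 L=\nabla^2-2A\nabla-CB .
\end{equation}
Equations (\ref{ED}) say that $B\Phi=0$ and $\nabla\Phi=0$. We conclude that
\begin{equation}\label{LPhi}
 L\Phi=0 .
\end{equation}

Introduce the operators
\begin{equation}
 (\alpha q)(u)=q(u+1),\qquad
 (\beta q)(u)=e^{2\pi i\sum_n\ell_n(u-z_n+\tau/2)}q(u+\tau).
\end{equation}
They commute with $L$, and $\alpha\beta=(-1)^{2M}\beta\alpha$. Let $\Theta$ be
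the space of entire functions with $\alpha^2q=\beta^2q=q$, that is,
\begin{equation}
 q(u+2)=q(u),\qquad q(u+2\tau)=e^{-4\pi i\sum_n\ell_n(u-z_n+\tau)}q(u).
\end{equation}
By (\ref{phi2}) the components of $\Phi$ belong to $\Theta$.

\begin{prop}\label{nolog}
Each $P_n$ acts on $\calH$ by zero.
\end{prop}

\begin{proof}
Let $\calT(u)=\sum_aT(u;S^a)\otimes\sigma^a$, acting on $\calH\otimes\C^2$.
Relation (\ref{TT}) gives $\calT^2=\hat\tau+\calT'$, so that
\[
 \partial^2-\hat\tau=(\partial-\calT)(\partial+\calT),
\]
a factorization familiar from \cite{tal}. Put $\ell=\ell_n$ and $x=u-z_n$. The
residue $\Omega$ of $\calT$ at $z_n$ acts on $\Sym^{2\ell}\C^2\otimes\C^2$. It
equals $\ell$ on the component of spin $\ell+\frac12$, and $-\ell-1$ on the
kernel of the multiplication map to $\Sym^{2\ell+1}\C^2$.

Let $\Omega Y_0=\ell Y_0$. The operator $j-\ell+\Omega$ is invertible for
$1\le j\le2\ell$, and for $j=2\ell+1$ its image is the $\ell$-eigenspace. So
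there is $Y=\sum_{j=0}^{2\ell+1}Y_jx^{j-\ell}$ with
\[
 (\partial+\calT)Y=x^\ell(Y_*+O(x)),\qquad\Omega Y_*=-(\ell+1)Y_* .
\]
Then $(\partial^2-\hat\tau)Y=x^{\ell-1}((2\ell+1)Y_*+O(x))$. Comparison with
(\ref{frob}) gives $Y_j=y_jY_0$ for $j\le2\ell$, and
$P_nY_0=-(2\ell+1)Y_*$.

Take $Y_0=(\xi^{2\ell}\otimes v)\otimes\xi$, where $0\ne\xi\in\C^2$ and $v$
lies in the product of the other factors of $\calH$. We have shown that
$P_n(\xi^{2\ell}\otimes v)$ is killed by multiplication by $\xi$ in the $n$-th
factor. It is therefore zero, and the vectors $\xi^{2\ell}\otimes v$ span
$\calH$.
\end{proof}

Thus an eigenvalue is log-free, and an eigenvector gives a solution of $Lq=0$
in $\Theta$. Our main result is that nothing is lost in this passage and that
it can always be reversed.

\begin{thm}\label{main}
Let $\tau$, the distinct points $z_n$ and the spins $\ell_n$ be arbitrary. For
every finite-dimensional $\bar R$-module $U$, the map
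\begin{equation}\label{iso}
 \Hom_R(\calH,U)\longrightarrow\{q\in\Theta\otimes U\mid Lq=0\},\qquad
 \psi\longmapsto\psi(\Phi(u)),
\end{equation}
is bijective. In particular, for every log-free $\mu$, the map
$\Psi\mapsto\langle\Psi,\Phi(u)\rangle$ is an isomorphism from
$\{\Psi\mid H_n\Psi=\mu_n\Psi,\ 0\le n\le N\}$ onto the space of solutions of
$Lq=0$ in $\Theta$.
\end{thm}

Since $U$ is arbitrary, this determines $\calH$ as an $R$-module. The proof
occupies the next two sections.

\section{Recursion for the eigenvectors}\label{sec:rec}

Multi-indices $k=(k_1,\dots,k_N)$ will always satisfy $0\le k_n\le2\ell_n$. We
write $|k|=\sum k_n$, and $\one_n$ for the $n$-th unit multi-index. Choose
non-zero constant vectors $\xi_n\in\C^2$ and put
\begin{equation}
 v_k(u)=\bigotimes_n\varphi(u-z_n)^{2\ell_n-k_n}\xi_n^{k_n},\qquad
 \delta_n(u)=\frac{\det(\varphi,\varphi')}{\det(\varphi,\xi_n)}(u-z_n).
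\end{equation}
The $v_k(u)$ form a basis of $\calH$ wherever no $\xi_n$ is proportional to
$\varphi(u-z_n)$. At such a point let $\calF_j(u)$ be the span of the $v_k(u)$
with $|k|\le j$. It does not depend on the $\xi_n$, so it is defined for all
$u$ and forms a holomorphic subbundle. By (\ref{kappa}), the zeros of
$\delta_n$ in the domain of the basis are simple and are the points of
$z_n+\Lambda$.

Let $\K$ be the field of meromorphic functions on $\C$, and let
$\calF_j\subset\K\otimes\calH$ be the $\K$-span of the $v_k$ with $|k|\le j$.
We call $j$ the \emph{level}. The operators $\partial$ and $X_n$ raise the
level by at most one, and $E(u-z_n)_n$ lowers it. Define
\[
 d_nv_k=(2\ell_n-k_n)\delta_nv_{k+\one_n},\qquad d=\sum_nd_n .
\]
Since $\varphi'(u-z_n)\equiv\delta_n\xi_n$ modulo $\varphi(u-z_n)$, we have,
modulo $\calF_{|k|}$,
\begin{equation}\label{symb}
 D(u-z_n)_nv_k\equiv d_nv_k,\qquad\partial v_k\equiv-Av_k\equiv dv_k .
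\end{equation}

\begin{lem}
For $1\le n\le N$,
\begin{equation}\label{rec}
 \bigl(H_n+2(\ell_n-k_n)\partial\bigr)v_k\equiv
 2(M-|k|)(2\ell_n-k_n)\,\delta_nv_{k+\one_n}\pmod{\calF_{|k|}}.
\end{equation}
\end{lem}

\begin{proof}
Put $x=u-z_n$ and $y=u-z_m$, with $u$ generic. Choose $K(x)\in\g$ with
$K(x)\varphi(x)=\frac12\varphi(x)$. Then $E(x),K(x),D(x)$ is a basis of $\g$,
and $E(x)$ is orthogonal to $E(x)$ and $K(x)$. Do the same at $y$, and consider
\[
 r=\sum_aw_a(y-x)S^a\otimes S^a-D(x)\otimes K(y)+K(x)\otimes D(y).
\]
Pairing the first factor with $E(x)$ gives $W(y-x)E(x)-\kappa K(y)$. By
(\ref{key}) this kills $\varphi(y)$, so it is a multiple of $E(y)$. In the
same way, pairing the second factor with $E(y)$ gives a multiple of $E(x)$.
Hence $r$ has no components $D\otimes D$, $D\otimes K$, $K\otimes D$, and its
action on the factors $n,m$ does not raise the level.

Modulo lower levels, $K(u-z_m)_m$ multiplies $v_k$ by $\ell_m-k_m$. Therefore,
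modulo $\calF_{|k|}$,
\begin{align}
 H_nv_k&\equiv2\sum_{m\ne n}\bigl((\ell_m-k_m)d_n-(\ell_n-k_n)d_m\bigr)v_k
 \notag\\
 &=2\bigl((M-|k|)d_n-(\ell_n-k_n)d\bigr)v_k .\label{Hsymb}
\end{align}
Together with (\ref{symb}) this gives (\ref{rec}).
\end{proof}

Starting from $v_0=\Phi$, formula (\ref{rec}) produces all levels if
$M\notin\Z$, and the levels $j\le M$ if $M\in\Z$. To see that these levels
suffice, we use the vectors
\begin{equation}
 b_k(s,x)=\bigotimes_n\varphi(s+x-z_n)^{2\ell_n-k_n}\varphi(s-x-z_n)^{k_n}.
\end{equation}
They form a basis of $\calH$ for generic $(s,x)$, and
\begin{equation}\label{bk}
 b_k(s,x)\in\calF_{|k|}(s+x)\cap\calF_{2M-|k|}(s-x).
\end{equation}

\begin{lem}\label{span}
Let $j$ be the largest integer less than $M$. The spaces $\calF_j(u)$,
$u\in\C$, span $\calH$.
\end{lem}

\begin{proof}
Since $E$ is odd, (\ref{key}) shows that $W(s-z_n)E(x)$ has the eigenvalue
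$\pm\kappa/2$ on $\varphi(s\pm x-z_n)$. Thus
\[
 T(s;E(x))\,b_k(s,x)=\kappa(M-|k|)\,b_k(s,x).
\]
A covector $\psi$ which kills all $\calF_j(u)$ kills every $b_k$ with
$|k|\ne M$, by (\ref{bk}). Hence $\psi\circ T(s;E(x))=0$. The $E(x)$ span
$\g$, so the residue at $s=z_1$ gives $\psi\circ X_1=0$ for all $X\in\g$. As
$\ell_1>0$, this forces $\psi=0$.
\end{proof}

Induction on $|k|$ in (\ref{rec}), followed by Lemma~\ref{span}, gives the
following statement, which includes the injectivity of (\ref{iso}).

\begin{lem}\label{inj}
If a linear map $\psi:\calH\to U$ satisfies $\psi H_n=\mu_n\psi$ for
$1\le n\le N$, and $\psi(\Phi(u))$ vanishes identically, then $\psi=0$.
\end{lem}

For surjectivity we must show that the recursion is consistent. Let
\[
 \calN=(\K\otimes\bar R)\oplus(\K\otimes\bar R)\,\partial
\]
be the quotient of the ring of differential operators over $\K\otimes\bar R$
by the left ideal generated by $L$. Give $\partial$ degree $1$, and let
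$\calN_j$ be the part of degree at most $j$. By (\ref{LPhi}) and
Proposition~\ref{nolog}, applying an operator to $\Phi$ defines a map
$\ev_\Phi:\calN\to\K\otimes\calH$. It sends $\calN_j$ into $\calF_j$, because
$H_n$ raises the level by at most one for $n\ge1$, and $H_0$ by at most two.

\begin{lem}\label{count}
The map $\ev_\Phi:\calN_j\to\calF_j$ is bijective for all $j$ if $M\notin\Z$,
and for $j\le M$ if $M\in\Z$.
\end{lem}

\begin{proof}
It is surjective by (\ref{rec}). So it is enough to show that
$\dim_\K\calN_j/\calN_{j-1}\le\#\{k:|k|=j\}$ in the stated range. Under
$\partial\mapsto p$, $\mu_0\mapsto p^2$, the space $\calN_j/\calN_{j-1}$ is a
quotient of the degree $j$ part of
\[
 \K[p,\mu_1,\dots,\mu_N]\big/
 \bigl(P_1^{\rm top},\dots,P_N^{\rm top},\ \mu_1+\dots+\mu_N\bigr).
\]
Put $p=1$ and $\mu_n=2(\eta_n-\ell_n)$. By (\ref{top}), the degree $j$ part of
$\K[p,\mu_1,\dots,\mu_N]/(P_1^{\rm top},\dots,P_N^{\rm top})$ becomes the space
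$\calA_j$ of functions on $\prod_n\{0,1,\dots,2\ell_n\}$ with the basis
$\prod_n\binom{\eta_n}{k_n}$, $|k|\le j$. The sum $\mu_1+\dots+\mu_N$ becomes
$2(|\eta|-M)$.

The basis is triangular with respect to evaluation at the points $\eta=k$. So
an element of $\calA_{j-1}$ is determined by its values at the points with
$|\eta|\le j-1$. In the stated range $|\eta|-M$ vanishes at none of these
points. Multiplication by it is therefore injective from $\calA_{j-1}$ to
$\calA_j$, and its cokernel has dimension $\#\{k:|k|=j\}$.
\end{proof}

Suppose that $M\notin\Z$. Then $\ev_\Phi$ is an isomorphism of $\calN$ onto
$\K\otimes\calH$. For generic $u_0$ it follows that
\begin{equation}\label{free}
 \calH=\bar R\,\Phi(u_0)\oplus\bar R\,\Phi'(u_0)\simeq\bar R\oplus\bar R .
\end{equation}
Given a $U$-valued solution $q$, define an $R$-linear map $\psi$ by
$\psi(\Phi(u_0))=q(u_0)$ and $\psi(\Phi'(u_0))=q'(u_0)$. The functions
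$\psi(\Phi)$ and $q$ solve the same equation with the same initial data, so
they coincide. This proves Theorem~\ref{main} for $M\notin\Z$.

\section{Eigenvectors for integer total spin}\label{sec:int}

Now let $M\in\Z$, and let $q\in\Theta\otimes U$ satisfy $Lq=0$. The recursion
stops at level $M$. We shall run it at two different points and glue the
results, using the quasi-periodicity of $q$.

Applying operators to $q$ defines $\ev_q:\calN\to\K\otimes U$. By
Lemma~\ref{count} we can set
\[
 F=\ev_q\circ\ev_\Phi^{-1}:\calF_M\longrightarrow\K\otimes U .
\]
Left multiplication by $\partial$, by $\mu_n$ with $n\ge1$, or by $L$ maps
$\calN_j$ into $\calN_{j+1}$. For $L$ this holds because its symbol of degree
two is $p^2-\mu_0=0$. Hence $F(\Phi)=q$, and for $v\in\calF_{M-1}$ and $n\ge1$,
\begin{equation}\label{Fprop}
 F(\partial v)=\partial F(v),\qquad F(H_nv)=\mu_nF(v),\qquad F(Lv)=LF(v).
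\end{equation}
We view the $\K$-linear map $F$ as a meromorphic family of linear maps
$F_u:\calF_M(u)\to U$. By (\ref{rec}), it is determined by $F(\Phi)=q$ and the
first two relations (\ref{Fprop}). The subspaces $\calF_j(u)$ are
$2\Lambda$-periodic, and $\Phi$ and $q$ have the same multipliers. This
uniqueness therefore gives
\begin{equation}\label{Fper}
 F_{u+2}=F_{u+2\tau}=F_u .
\end{equation}

\begin{lem}\label{hol}
The family $F_u$ is holomorphic on $\C$.
\end{lem}

\begin{proof}
Fix $u_0$, and choose the $\xi_m$ so that the $v_k(u_0)$ form a basis. We show
by induction on $|k|\le M$ that $F(v_k)$ is holomorphic at $u_0$. This is true
for $k=0$. Assume it for $|k|\le j$, where $j<M$.

The remainder in (\ref{rec}) is a holomorphic combination of the vectors of
level at most $j$. So $F(v_{k+\one_m})$ is holomorphic whenever $|k|=j$,
$k_m<2\ell_m$ and $\delta_m(u_0)\ne0$. At most one $\delta_n$ vanishes at
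$u_0$. The only case left is that of the vector $v_{(j+1)\one_n}$, where
$u_0\in z_n+\Lambda$ and $j<2\ell_n$.

Put $x=u-u_0$ and $v=v_{j\one_n}$, and write $Z=\ell_n/x+Z_0+O(x)$. The
operator
\[
 L^{\rm reg}=L+x^{-1}(2\ell_n\partial+\mu_n-2\ell_nZ_0)
\]
has holomorphic coefficients at $u_0$. Thus $L^{\rm reg}v$ is holomorphic and
lies in $\calF_{j+1}$, and $F(L^{\rm reg}v)=L^{\rm reg}F(v)$ is holomorphic. It
suffices to show that the coefficient of $v_{(j+1)\one_n}$ in $L^{\rm reg}v$
does not vanish at $u_0$.

On the $m$-th factor, $\nabla$ is induced by the operator
$\partial-\theta'/2\theta-D$ on $\C^2$, taken at $u-z_m$. This operator kills
$\varphi$. By (\ref{ED}) and (\ref{kappa}) it sends $\xi_m$ to
$-(\delta_m'/\delta_m)\xi_m$ modulo $\varphi$. Hence $\nabla$ preserves the
filtration, and $\nabla v\equiv-j(\delta_n'/\delta_n)v$ modulo $\calF_{j-1}$.
Since $B$ lowers the level, (\ref{Lnabla}) and (\ref{symb}) give
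\[
 Lv\equiv-2j\,(\delta_n'/\delta_n)\,dv\pmod{\calF_j}.
\]
With (\ref{Hsymb}), the required coefficient is
\[
 (2\ell_n-j)\Bigl(-2j\delta_n'+\frac{\delta_n}{x}
 \bigl(2\ell_n+2(M-j)-2(\ell_n-j)\bigr)\Bigr).
\]
At $x=0$ it equals $2(M-j)(2\ell_n-j)\delta_n'(u_0)\ne0$.
\end{proof}

The first relation (\ref{Fprop}) has the following consequence. If
$\tilde F_u:\calH\to U$ is any local holomorphic extension of $F_u$, then
\begin{equation}\label{flat}
 \frac{d\tilde F_u}{du}\ \text{ vanishes on }\ \calF_{M-1}(u).
\end{equation}

\begin{lem}\label{glue}
If $|k|=M$, then $F_{s+x}(b_k(s,x))=F_{s-x}(b_k(s,x))$.
\end{lem}

\begin{proof}
Fix $s$, and let $G(x)$ be the difference of the two sides. It is entire by
Lemma~\ref{hol}. By (\ref{Fper}) and (\ref{phi2}),
\[
 G(x+2)=G(x),\qquad G(x+2\tau)=e^{-4\pi iMx+{\rm const}}\,G(x).
\]
A component of $G$ which is not identically zero therefore has exactly $4M$
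zeros modulo $2\Lambda$.

Let $x_0\in\Lambda$, $x=x_0+\varepsilon$ and $u_0=s+x_0$. Modulo $2\Lambda$ we
have $s\pm x=u_0\pm\varepsilon$. So, up to a non-vanishing scalar factor,
\[
 G(x)=\int_{u_0-\varepsilon}^{u_0+\varepsilon}
 \frac{d\tilde F_u}{du}\bigl(b_k(u_0,\varepsilon)\bigr)\,du .
\]
On the segment of integration, each of the $2M$ linear factors of
$b_k(u_0,\varepsilon)$ equals the corresponding $\varphi(u-z_n)$ up to
$O(\varepsilon)$. Hence $b_k(u_0,\varepsilon)\in\calF_{M-1}(u)+O(\varepsilon^M)$,
and (\ref{flat}) gives $G(x)=O(\varepsilon^{M+1})$. There are four classes in
$\Lambda/2\Lambda$, so $G$ has at least $4(M+1)$ zeros. Thus $G=0$.
\end{proof}

Consider the pairs $(u,\tilde u)$ such that $\varphi(u-z_n)$ and
$\varphi(\tilde u-z_n)$ are independent for every $n$. They form a connected
open subset of $\C^2$. Write $u=s+x$, $\tilde u=s-x$, and define
$\psi:\calH\to U$ on the basis $b_k=b_k(s,x)$ by
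\begin{equation}\label{psi}
 \psi(b_k)=\begin{cases}F_u(b_k),&|k|\le M,\\
 F_{\tilde u}(b_k),&|k|\ge M.\end{cases}
\end{equation}
The definition is consistent by Lemma~\ref{glue}, and $\psi$ extends both
$F_u$ and $F_{\tilde u}$. The derivative $\partial\psi/\partial u$ vanishes on
$\calF_M(\tilde u)$, where $\psi$ does not depend on $u$. It vanishes on
$\calF_{M-1}(u)$ by (\ref{flat}). These two spaces span $\calH$, so
$\partial\psi/\partial u=0$. By symmetry $\partial\psi/\partial\tilde u=0$.
Thus $\psi$ is a constant map which extends every $F_u$, and in particular
$\psi(\Phi(u))=q(u)$.

For $n\ge1$, the map $\psi H_n-\mu_n\psi$ vanishes on all $\calF_{M-1}(u)$ by
(\ref{Fprop}). It is zero by Lemma~\ref{span}. Finally,
$\psi_0=\psi H_0-\mu_0\psi$ satisfies $\psi_0H_n=\mu_n\psi_0$ for $n\ge1$.
Comparing $\psi(L\Phi)=0$ with $Lq=0$ gives $\psi_0(\Phi)=0$, so $\psi_0=0$ by
Lemma~\ref{inj}. Hence $\psi$ is $R$-linear, and Theorem~\ref{main} is proved.

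The proof is constructive. With $\xi_n=\varphi(\tilde u-z_n)$ we have
$v_k(u)=b_k$. So (\ref{rec}) and (\ref{psi}) express every coordinate of the
eigenvector through finitely many derivatives of $q$ at $u$ and $\tilde u$.

\section{Bethe equations and completeness}\label{sec:bethe}

Put $\Pi(u)=\prod_n\theta(u-z_n)^{2\ell_n}$. For log-free $\mu$, two
independent solutions of $Lq=0$ have no common zero, and
\begin{equation}\label{wr}
 q_1q_2'-q_1'q_2=c\,\Pi,\qquad c\ne0 .
\end{equation}
It follows that $\alpha$ and $\beta$ act on the space of solutions with
determinant $(-1)^{2M}$.

Conversely, let $q_1,q_2$ be entire functions without common zero which
satisfy (\ref{wr}) and span a space stable under $\alpha$ and $\beta$. By
(\ref{wr}), $t=q^{-1}(\partial-Z)^2q$ is the same function for all $q\ne0$ in
this space, and it is elliptic. Computing it near each point with a $q$ that
does not vanish there, we see that it has the form (\ref{t}) and is log-free.

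\begin{thm}\label{half}
Let $M\notin\Z$. The algebra generated by the Hamiltonians is $\bar R$, and
$\calH$ is a free $\bar R$-module of rank two. The joint eigenvalues are
exactly the log-free $\mu$, and every eigenspace has dimension two.

The eigenvalues are in bijection with the functions $q\in\Theta$, taken up to
a factor, such that $\alpha q=q$, the functions $q$ and $\beta q$ have no
common zero, and
\begin{equation}\label{bae-half}
 q\,(\beta q)'-q'\,\beta q=c\,\Pi\quad\text{for some }c\ne0 .
\end{equation}
\end{thm}

\begin{proof}
The first part is (\ref{free}). By Theorem~\ref{main}, all solutions for a
log-free $\mu$ then lie in $\Theta$. On this plane $\alpha$ and $\beta$ are
anticommuting involutions. So there is one line with $\alpha q=q$, and
$q,\beta q$ form a basis. The second part now follows from (\ref{wr}) and its
converse.
\end{proof}

Equation (\ref{bae-half}) takes the place of the Bethe equations. Its unknown
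$q$ has $2M$ roots on the double cover $\C/(\Z+2\tau\Z)$.

If $M\in\Z$, then $\alpha$ and $\beta$ are commuting involutions of $\Theta$.
Up to a factor, their common eigenfunctions are
\begin{equation}\label{q}
 q(u)=e^{-\pi i\nu u}\prod_{j=1}^M\theta(u-u_j),\qquad\nu\in\Z,
\end{equation}
where the condition $\beta^2q=q$ is the sum rule
\begin{equation}\label{sum}
 \sum_{j=1}^Mu_j-\sum_{n=1}^N\ell_nz_n-\frac{\nu\tau}2\in\frac12\Z .
\end{equation}
Call $q$ \emph{regular} if the $u_j$ are distinct from each other and from the
$z_n$ modulo $\Lambda$. The Bethe equations of \cite{st96} are
\begin{equation}\label{bae}
 \sum_{n=1}^N\ell_n\frac{\theta'(u_j-z_n)}{\theta(u_j-z_n)}
 =-\pi i\nu+\sum_{l\ne j}\frac{\theta'(u_j-u_l)}{\theta(u_j-u_l)},
 \qquad j=1,\dots,M .
\end{equation}

\begin{thm}\label{integer}
Let $M\in\Z$.

{\rm(i)} Every eigenspace has a basis of vectors $\Psi$ for which
$\langle\Psi,\Phi(u)\rangle$ has the form (\ref{q}), (\ref{sum}). Such a
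function $q$ comes from an eigenvector if and only if
$t=q^{-1}(\partial-Z)^2q$ has the form (\ref{t}) and is log-free. The
eigenvector is then unique and non-zero, and its eigenvalue is $t$. For
regular $q$ the condition on $t$ is equivalent to (\ref{bae}).

{\rm(ii)} Eigenspaces have dimension one or two. Dimension two occurs if and
only if there is an elliptic function for $\Lambda$ which has local degree
$2\ell_n+1$ at each $z_n$ and is unramified elsewhere. If there is no such
function, $\calH$ is a cyclic $R$-module.
\end{thm}

\begin{proof}
(i) The first assertions follow from Theorem~\ref{main} and
Proposition~\ref{nolog}. For regular $q$, the elliptic function $t$ has no
pole at $u_j$ exactly when $q''(u_j)=2Z(u_j)q'(u_j)$, which is (\ref{bae}). It
is then of the form (\ref{t}), and it is log-free because $q(z_n)\ne0$.

(ii) If all solutions lie in $\Theta$, then $\alpha$ and $\beta$ are
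involutions of a plane with determinant $1$, hence scalars. The ratio $g$ of
two independent solutions is then elliptic. Its ramification is as stated,
since the exponents at $z_n$ are $0$ and $2\ell_n+1$.

Conversely, given such a $g$, the functions $q_1=(\Pi/g')^{1/2}$ and
$q_2=gq_1$ are entire, have no common zero and satisfy (\ref{wr}). On their
span $\alpha$ and $\beta$ act by signs. So they are solutions in $\Theta$ for
a log-free $\mu$. The last assertion follows from Nakayama's lemma, because
$\calH/\sum_n(H_n-\mu_n)\calH$ is dual to the eigenspace.
\end{proof}

The exceptional case does occur. For four spins $\frac12$ at the points of
$\frac12\Lambda/\Lambda$ one can take $g=\wp$. Thus the simplicity theorem of
the rational model \cite{mtv,ffr} does not carry over unchanged.

The sum rule is known for the eight vertex model \cite{bax,tak}, but it is not
imposed in \cite{st96}. It cannot be omitted. Let a regular $q$ of the form
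(\ref{q}) satisfy (\ref{bae}), and suppose that the corresponding $t$ is an
eigenvalue. By Theorem~\ref{main}, $\beta$ has an eigenvalue $\pm1$ on the
space of solutions. Since $\det\beta=1$, both its eigenvalues are $\pm1$. As
$q$ is an eigenfunction of $\beta$, (\ref{sum}) follows.

It remains to count the eigenvalues.

\begin{thm}\label{generic}
{\rm(i)} Let $\tau\in i\R_{>0}$ and $z_n\in\R$. Then the Hamiltonians are
simultaneously diagonalizable and their eigenvalues are real. If $M\in\Z$, the
joint spectrum is simple. If $M\notin\Z$, there are exactly
$\frac12\prod(2\ell_n+1)$ distinct log-free $\mu$.

{\rm(ii)} Except for reality, the same holds for all $(\tau,z)$ outside a
proper analytic subset.

{\rm(iii)} Let $M\in\Z$. For $(\tau,z)$ in an open dense set, there are
exactly $\prod(2\ell_n+1)$ regular functions (\ref{q}), up to a factor, which
satisfy (\ref{sum}) and (\ref{bae}). The corresponding eigenvectors form a
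basis of $\calH$.
\end{thm}

\begin{proof}
(i) The $w_a$ are real on $\R$, so the Hamiltonians are Hermitian. For
$M\notin\Z$ the claim now follows from Theorem~\ref{half}.

For $M\in\Z$ we exclude an eigenspace of dimension two by an argument in the
manner of \cite{eg}. The potential $t$ is real on $\R$, so the elliptic
function $g$ can be taken to be a ratio of real solutions. It then maps the
circles $\R/\Z$ and $\Gamma=(\frac\tau2+\R)/\Z$ into $\R\cup\{\infty\}$, and
all its critical points lie on the first circle. Thus all critical values lie
in $\R\cup\{\infty\}$. Each component of the preimage of the upper or lower
half plane is an unramified cover of that half plane, and so is a disc. But
$g$ is unramified along $\Gamma$, so a thin collar on one side of $\Gamma$
lies in one such component. This is impossible, since the collar contains a
non-contractible loop.

(ii) Take a linear combination of the Hamiltonians which separates the joint
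eigenvalues at one point as in (i). The space of parameters is connected, and
the number of distinct eigenvalues of this operator is maximal outside a
proper analytic subset. For $M\in\Z$ this gives simple spectrum. For
$M\notin\Z$ it gives $\dim\bar R$ distinct points of the spectrum of $\bar R$,
so that $\bar R$ is semisimple.

(iii) Where the spectrum is simple, the eigenvectors and their functions $q$
can locally be chosen holomorphic in $(\tau,z)$. Zeros of $q$ outside the
$z_n+\Lambda$ are simple. So it is enough to show that no $q(z_n)$ vanishes
identically. We do this by the usual count of periods of a meromorphic
differential.

Suppose that the set $S=\{n:q(z_n)=0\}$ is constant and non-empty on an open
set of parameters. Put
\[
 g(u)=c_1\int^u\frac{\Pi}{q^2}\,du+c_2,\qquad c_1\ne0 .
\]
This is a ratio of two solutions, so it is meromorphic, and $g'$ is elliptic.
At $z_n$ with $n\notin S$, the function $g-g(z_n)$ has a zero of order
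$2\ell_n+1$. The function $g'$ has no other zeros, and the orders of the poles
of $g$ do not depend on the parameters.

There are $N+3$ parameters $\tau,z_n,c_1,c_2$. Consider the two periods
$g(u+1)-g(u)$ and $g(u+\tau)-g(u)$, and the $N-|S|$ values $g(z_n)$,
$n\notin S$. The tangent vectors annihilating these functions form a space of
dimension at least $|S|+1\ge2$. Denote by a dot the derivative along such a
vector, and put $\chi=\dot g/g'$. The local forms of $g$ at its critical
points and poles show that $\chi$ is entire, with $\chi(z_n)=-\dot z_n$ for
all $n$. Since the periods are stationary,
\[
 \chi(u+1)=\chi(u),\qquad\chi(u+\tau)=\chi(u)-\dot\tau .
\]
Hence $\chi'$ is elliptic and entire, $\chi$ is constant, and $\dot\tau=0$. If
this constant is zero, then all $\dot z_n$ and $\dot g$ vanish, and so do
$\dot c_1$ and $\dot c_2$. Our space of tangent vectors thus has dimension at
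most one, a contradiction.
\end{proof}

\section{Comments}

Theorem~\ref{main} gives the functional equation of \cite{st96} the meaning of
a separated equation, for every total spin and without reference to the spin
chain. The two kinds of total spin behave differently. For $M\notin\Z$ the
log-free condition alone cuts out the spectrum. For $M\in\Z$ the log-free
potentials form a curve \cite{cww}, and the condition $q\in\Theta$ selects
finitely many of its points.

Our eigenvectors are obtained from $q$ by the recursion of
Sections~\ref{sec:rec} and~\ref{sec:int}, and they are never zero. In
\cite{st96} the vector attached to a solution of (\ref{bae}) is a Fourier
integral. For regular solutions, the results above show that this integral
vanishes unless (\ref{sum}) holds, and that it is a multiple of our vector
when the eigenspace is a line. We have not computed this multiple, and we do
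not claim that it is non-zero.

Two extensions remain open: to the elliptic $sl(n)$ Gaudin model, and to the
XYZ chain itself, where one expects the description conjectured in
\cite{jlmt}.

\appendix
\section{Theta functions and Baxter's vector}\label{app}

We use the theta functions $\theta_{ab}(u;\tau)$ of \cite{mum}, and omit the
modulus when it is $\tau$. The function $\theta=\theta_{11}$ is odd, and
\[
 \theta(u+1)=-\theta(u),\qquad\theta(u+\tau)=-e^{-2\pi i(u+\tau/2)}\theta(u).
\]
The coefficients of the model are
\[
 w_1(u)=\frac{\theta'(0)\theta_{10}(u)}{\theta_{10}(0)\theta(u)},\quad
 w_2(u)=\frac{\theta'(0)\theta_{00}(u)}{\theta_{00}(0)\theta(u)},\quad
 w_3(u)=\frac{\theta'(0)\theta_{01}(u)}{\theta_{01}(0)\theta(u)}.
\]
They are odd, with residue $1$ at $u=0$. They satisfy $w_a^2=\wp-e_a$ with
distinct constants $e_a$, and $w_a'=-w_bw_c$ for $\{a,b,c\}=\{1,2,3\}$. The
last relation means that
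\begin{equation}\label{WW}
 [W(u)X,W(u)Y]=-W'(u)[X,Y].
\end{equation}
The shifts $u\to u+1$ and $u\to u+\tau$ conjugate the matrix $W(u)X$ by
$\sigma^1$ and $\sigma^3$ respectively.

Baxter's vector \cite{bax,tf} is
\begin{equation}\label{phi}
 \varphi(u)=\begin{pmatrix}\theta_{01}(u/2;\tau/2)\\
 \theta_{00}(u/2;\tau/2)\end{pmatrix}.
\end{equation}
It is even and nowhere zero, and
\begin{gather}
 \varphi(u+1)=\sigma^1\varphi(u),\qquad
 \varphi(u+\tau)=-e^{-\pi i(u+\tau/2)}\sigma^3\varphi(u),\label{phi1}\\
 \varphi(u+2)=\varphi(u),\qquad
 \varphi(u+2\tau)=e^{-2\pi i(u+\tau)}\varphi(u).\label{phi2}
\end{gather}
Any entire vector satisfying (\ref{phi1}) is a multiple of $\varphi$. Indeed,
its second component has the multipliers that characterize
$\theta_{00}(u/2;\tau/2)$, and the first is a shift of the second.

We now prove (\ref{ED})--(\ref{key}). Let $\omega=\varphi/\sqrt\theta$, and
define the nilpotent matrix $E(u)$ by $E(u)\xi=\det(\omega(u),\xi)\,\omega(u)$.
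By (\ref{phi1}), its component along $S^a$ has the multipliers of $w_a$, and
it has at most simple poles on $\Lambda$. Hence $E(u)=W(u)\se$, where the
residue $\se$ is a non-zero nilpotent matrix with $\se\varphi(0)=0$. Complete
it to a triple $\se,\sh,\sff$. Then $(\sh,\sh)=1$, $(\se,\sh)=0$ and
$\sh\varphi(0)=\frac12\varphi(0)$.

With $D=-W\sh$, formula (\ref{WW}) gives $E'=[D,E]$. This says that the
symmetric product of $\omega$ and $\omega'-D\omega$ is zero. So
$\omega'=D\omega$, and (\ref{ED}) is proved.

Define $J$ by $JS^a=e_aS^a$, so that $W^2=\wp-J$. From $(E,E)=0$ we get
$(J\se,\se)=0$. Hence $J\se=\kappa\sh+c\,\se$ for some constants $\kappa$ and
$c$. Here $\kappa\ne0$, because the eigenvectors of $J$ are multiples of the
$S^a$ and are not nilpotent. Now
\[
 (E,D)=-(W^2\se,\sh)=\kappa,\qquad\det(\omega,\omega')=\tr(ED)=\kappa/2,
\]
which is (\ref{kappa}).

Finally, as a function of $y$, the left hand side of (\ref{key}) satisfies
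(\ref{phi1}). It is entire, since its residue at $y=x$ is $E(x)\varphi(x)=0$.
So it is a multiple of $\varphi(y)$. At $y=0$ it equals
\[
 -(W(x)^2\se)\varphi(0)=(J\se)\varphi(0)=\frac\kappa2\varphi(0),
\]
and (\ref{key}) follows.

\end{document}
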